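\documentclass[prl,twocolumn,amsfonts]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Lap}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Boundary of the Integer Vortex Phase in Strongly Coupled Two-component Bose-Einstein Condensates from AdS/CFT Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the holographic model of a rotating two-component Bose-Einstein condensate with intercomponent coupling $\eta$ and Rabi coupling $\epsilon$. The boundary of its integer vortex phase has so far been known from a numerical fit at one temperature. We first show that the covariant field equations of the model exclude vortex dimers, and we remove this obstruction with a radial Wilson line. We then prove that at every temperature, rotation speed and system size there is a single threshold $\epsilon_c$, above which the two components of every ground state coincide. In a large superfluid sample, $\epsilon_c$ lies between two positive multiples of $\min(\eta,1)$. The boundary therefore leaves the origin linearly and stays bounded at strong repulsion. In the low-temperature limit we find the onset of macroscopic demixing exactly, in terms of one ordinary differential equation. This line starts with slope one and saturates at $\epsilon\simeq0.0042\,(\mu/T)^2$. No lattice ansatz or expansion near the critical point is used.
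\end{abstract}

\maketitle

How quantized vortices arrange themselves in a strongly interacting superfluid at finite temperature is a question beyond the reach of the Gross-Pitaevskii (G-P) theory. The AdS/CFT correspondence \cite{Maldacena} turns it into a problem of classical fields on a black hole \cite{HHH}. For a single condensate, vortex lattices have been obtained in this way by expanding near the critical field \cite{MNO,DGP} and by simulating a rotating disk \cite{Xia}. Far from the critical field the bulk equations are strongly nonlinear, and what is known about the ground state comes mainly from numerical work.

A two-component Bose-Einstein condensate (BEC) has more possibilities, since a vortex may wind in one component only. Repulsion between the components splits an integer vortex into two such fractional vortices \cite{ABM}. The resulting lattices were predicted in the lowest Landau level by Mueller and Ho \cite{MH}, and their classification has recently been proved \cite{LuoWei}. An internal coherent (Rabi) coupling ties fractional vortices into dimers by a domain wall \cite{Son,KTU}. G-P simulations show that the dimers merge when this coupling is large \cite{CN,UL}. Holographic binary superfluids have also been simulated, mostly with a single bulk gauge field \cite{Wen,Yang,AnLi}. Yang, Xia, Nitta and Zeng \cite{YXNZ} gave each component its own gauge field and reported dimers, multi-dimers and integer vortices. At chemical potential $\mu=6$, rotation speed $\Omega=0.1$ and $\eta<7$, they fitted the boundary of the integer phase by
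\begin{equation}
\epsilon=0.012\,\eta-0.0039 .\label{fit}
\end{equation}

In this paper, we derive the existence and the shape of this boundary from the bulk action, comparing all static configurations. We first correct a conflict between the Rabi term and bulk gauge invariance. We then bound the boundary from both sides for the whole range of $\eta$, and finally solve the low-temperature limit. The proofs are given in the Supplemental Material.

The model consists of two complex scalars and two $U(1)$ gauge fields in the probe limit. The background is
\begin{equation}
ds^2=z^{-2}\big(-f\,dt^2+dz^2/f+dx^2+dy^2\big),
\end{equation}
with $f=1-z^3$, so that $T=3/4\pi$ and low temperature means large $\mu$. With $D_j=\nabla-iA_j$, the action is
\begin{align}
S=-\int d^4x\sqrt{-g}\Big[&\sum_{j=1}^2\Big(\tfrac14F_j^2+|D_j\Psi_j|^2-2|\Psi_j|^2\Big)\nonumber\\
&+\eta|\Psi_1|^2|\Psi_2|^2+\epsilon|\Psi_1-\Psi_2|^2\Big],\label{action}
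\end{align}
where $\eta>0$ and $\epsilon\ge0$. This is the action of Ref.~\cite{YXNZ}, with $\eta$ repulsive as in the scalar equation given there. We have taken $m_j^2=-2+\epsilon$, which keeps the dimension of the in-phase condensate equal to $2$ for all $\epsilon$.

A Maxwell field can couple only to a conserved current, and here this has a strong consequence. The equation for $A_1$ implies $\nabla_\mu\im(\Psi_1^*D_1^\mu\Psi_1)=0$. The equation for $\Psi_1$ says that the same divergence equals $-\epsilon\im(\Psi_1^*\Psi_2)$. Every smooth solution with $\epsilon\ne0$, static or not, therefore satisfies
\begin{equation}
\im(\Psi_1^*\Psi_2)=0 .\label{nogo}
\end{equation}
On a loop that avoids the zeros of both fields, the relative phase is then constant and the two winding numbers agree. Thus the full set of covariant equations admits no fractional vortex and no dimer.

To remove the obstruction we replace the Rabi term in the static action by $\epsilon|\Psi_1-U\Psi_2|^2$, where
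\begin{equation}
U=\exp\Big[i\int_0^z(A_{1z}-A_{2z})\,dz'\Big].
\end{equation}
This is the usual dressing of charged bulk fields \cite{dress}. It preserves both bulk gauge symmetries and breaks only the relative $U(1)$ on the boundary, as a Rabi field should. In the axial gauge $A_{jz}=0$, which we use from now on, $U=1$. The constraint (\ref{nogo}) is replaced by a Josephson relation for the boundary currents,
\begin{equation}
\nabla\cdot J_1=-\nabla\cdot J_2=-2\epsilon\int_0^1\frac{dz}{z^4}\im(\Psi_1^*\Psi_2).\label{joseph}
\end{equation}

We introduce rotation by the boundary value $A_j=A^0=\Omega(-y,x)$, whose curl is $B=2\Omega>0$. The sample is a square torus of side $L$ with magnetic-periodic boundary conditions \cite{UL} and $BL^2=2\pi n^2$, so each component has total winding $n^2$. Put $\Psi_j=z\psi_j$ and $\rho_j=|\psi_j|^2$, with no source, $\psi_j|_{z=0}=0$. The potentials $\phi_j=A_{jt}$ equal $\mu$ on the boundary and vanish on the horizon. Writing $\av{\cdot}=L^{-2}\int_0^1dz\int d^2x$, the free energy per area at fixed $\mu$, measured from the normal state, is
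\begin{align}
\F&=\sum_j\E(\psi_j,A_j)+\eta\av{\rho_1\rho_2}+\epsilon M,\label{free}\\
\E&=\big\langle|D\psi|^2+z\rho+\tfrac12(b-B)^2+\tfrac12f|\partial_zA|^2\big\rangle+W(\rho),\nonumber\\
W&=\tfrac12\mu^2-\min_\phi\big\langle(\tfrac12|\nabla\phi|^2+\rho\phi^2)/f\big\rangle .\nonumber
\end{align}
Here $b=\partial_xA_y-\partial_yA_x$, and squared gradients carry a factor $f$ in the $z$ direction. The quantity
\begin{equation}
M=\big\langle|\psi_1-\psi_2|^2/z^2\big\rangle
\end{equation}
measures the mismatch between the components. A ground state is a global minimizer of $\F$. We call a state \emph{locked} if $\psi_1=\psi_2$ and $A_1=A_2$. All its vortices are then integer vortices, and $|\av{O_1}|-|\av{O_2}|=0$, which is the diagnostic used in Ref.~\cite{YXNZ}.

To state the result, let $u_0^2=\mu^2(1-z)/(1+z+z^2)$ and
\begin{align}
\kappa_0&=\max_z z^2u_0^2/\mu^2\simeq0.0737,\qquad \kappa=2+\kappa_0\mu^2,\nonumber\\
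C_0&=\Gamma(2/3)^4/\Gamma(1/3)^2\simeq0.468,\nonumber\\
\epsilon_\infty&=\sup_{\chi(0)=0}\frac{\int_0^1[(u_0^2-z-B)\chi^2-f\chi'^2]\,dz}{\int_0^1\chi^2z^{-2}\,dz}.\label{einf}
\end{align}
The condition $\epsilon_\infty>0$ says that the normal state is linearly unstable, that is, $\Omega$ is below the critical rotation speed.

\emph{Theorem 1.} For all $\mu,\Omega,\eta>0$ and every $L$ there is a number $\epsilon_c$ such that every ground state is locked when $\epsilon>\epsilon_c$, and none is locked when $\epsilon<\epsilon_c$. It satisfies
\begin{equation}
\epsilon_c\le\min\Big\{C_0\mu^2\eta,\ 2\kappa,\ \kappa\big(1+12\sqrt{\kappa/\eta}\big)\Big\}.\label{upper}
\end{equation}
If $\epsilon_\infty>0$, there are $c>0$ and $L_0$, depending only on $\mu$ and $\Omega$, such that
\begin{equation}
\epsilon_c\ge c\min(\eta,1)\quad\text{for all }\eta>0,\ L\ge L_0 .\label{lower}
\end{equation}
Moreover $\liminf_{\eta\to\infty}\epsilon_c\ge\epsilon_\infty$, uniformly in $L$.

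The linear upper bound comes from a pointwise estimate on static solutions with arbitrary vortices,
\begin{equation}
|\Psi_1|^2+|\Psi_2|^2\le C_0\mu^2 .\label{sup}
\end{equation}
This is not obvious, because the action has no self-coupling and each condensate is limited only by its Coulomb field. The linear lower bound comes from sliding one vortex array over the other. The energy gained is $\eta$ times the variance of the density, and the presence of vortices prevents this variance from being small.

The same argument describes the other side of the boundary. Let $\eta\le1$ and $L\ge L_0$, and let $\epsilon/\eta$ be small. Then each component of a ground state is within $O(\eta)$ of the minimum of $\E$, while $\av{(\rho_1-\rho_2)^2}$ stays above a positive constant. An arbitrarily weak repulsion thus produces two nearly optimal vortex arrays with different density patterns.

Next we turn to low temperature. For $\lambda>0$ let $v(z)$ be the solution of
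\begin{equation}
v''=\frac{2v^3}{\lambda f^2},\qquad v(0)=1,\quad v(1)=0,\label{ode}
\end{equation}
and define
\begin{equation}
K(\lambda)=\max_z\frac{z^2v(z)^2}{f(z)} .
\end{equation}

\emph{Theorem 2.} Fix $\lambda>0$ and $\hat\epsilon\ge0$. Let $\mu\to\infty$ with $\eta=\lambda\mu^2$, $\epsilon=\hat\epsilon\mu^2$, $\Omega/\mu^2\to0$ and arbitrary $L$. If $\hat\epsilon>K(\lambda)$, the mismatch $M$ of the ground states tends to zero. If $\hat\epsilon<K(\lambda)$, it stays above a positive constant. Furthermore $K(\lambda)\le\min(\lambda,\kappa_0)$, with $K/\lambda\to1$ as $\lambda\to0$ and $K\to\kappa_0$ as $\lambda\to\infty$.

Restoring units by $\mu\to3\mu/4\pi T$, the demixing line $\epsilon=\mu^2K(\eta/\mu^2)$ has the two limits
\begin{equation}
\epsilon\simeq\begin{cases}\eta,&1\ll\eta\ll(\mu/T)^2,\\[2pt]
0.0042\,(\mu/T)^2,&\eta\gg(\mu/T)^2,\end{cases}
\end{equation}
where $T\to0$ is taken first. The mechanism is that the self-repulsion is carried by the bulk Coulomb field, which does not resolve fine layers, whereas $\eta$ acts at contact. Layers therefore lower the free energy as soon as $\eta|\Psi|^2>\epsilon$ at some depth. This local condition is the symmetry-breaking criterion of the G-P theory \cite{Abad} with the self-repulsion removed.

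Combining the two theorems, in the same limit we obtain
\begin{equation}
K(\lambda)-o(1)\le\frac{\epsilon_c}{\mu^2}\le\kappa_0\big(1+12\sqrt{\kappa_0/\lambda}\big)+o(1).
\end{equation}
The two sides meet as $\lambda\to\infty$, so the saturation value is exact for $\epsilon_c$ itself. At finite $\lambda$ we do not exclude that vortex cores, which fill a vanishing fraction of the volume, remain split above the demixing line.

We can now compare with the fit (\ref{fit}), keeping in mind the differences in geometry and in the Rabi term. The linear growth is confirmed at weak repulsion. The negative intercept does not describe a large system, where $\epsilon_c>0$ for every $\eta>0$. Nor does the linear law continue indefinitely. At $\mu=6$ and $\Omega=0.1$, the choice $\chi=z$ in Eq.~(\ref{einf}) gives $\epsilon_\infty>0.5$, so $\epsilon_c$ lies between $0.5$ and $4.7$ for large $\eta$. Our constants are not sharp enough to test the slope $0.012$ at this temperature.

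In summary, we have given a gauge-invariant form of the two-component holographic BEC and proved that its integer vortex phase has a single boundary. This boundary is linear at weak repulsion and bounded at strong repulsion, uniformly in the size of the system. At low temperature the onset of demixing is given by an exact scaling function. We have not determined the order of the transition at finite temperature, or whether dimers, multi-dimers or sheets are selected below it. The formation dynamics is also left open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section{SUPPLEMENTAL MATERIAL}

\subsection{Equations of motion}

We write $D_\perp=\nabla_\perp-iA$, $|D\psi|^2=f|\partial_z\psi|^2+|D_\perp\psi|^2$, $\Lap=\partial_zf\partial_z+\nabla_\perp^2$ and $\|w\|^2=\av{|w|^2}$. The operator $\Lap$ is the Laplacian of the metric $f\,dt_E^2+dz^2/f+dx^2+dy^2$, with $t_E\sim t_E+4\pi/3$, acting on static functions. This manifold is smooth and compact, its only boundary is $z=0$, and the horizon lies in its interior. Smoothness, elliptic regularity and the maximum principle \cite{GT} always refer to it.

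One integration by parts gives
\begin{equation}
\av{z^{-2}|D\Psi|^2-2z^{-4}|\Psi|^2}=\av{|D\psi|^2+z\rho},\label{conf}
\end{equation}
which turns the static action into Eq.~(\ref{free}). Put $u_j=\phi_j/\sqrt f$ and let $k\neq j$. Varying $\psi_j$ and $\phi_j$ gives
\begin{align}
(\partial_zf\partial_z+D_{j\perp}^2)\psi_j&=(z-u_j^2+\eta\rho_k)\psi_j+\epsilon(\psi_j-\psi_k)/z^2,\label{eqpsi}\\
\Lap u_j&=\big(2\rho_j+3z+9z^4/(4f)\big)u_j .\label{equ}
\end{align}
The second equation is Gauss's law, $f\partial_z^2\phi+\nabla_\perp^2\phi=2\rho\phi$. By the maximum principle $0\le\phi\le\mu(1-z)$, that is, $0\le u_j\le u_0\le\mu$. The scalar equation printed in Ref.~\cite{YXNZ} shows only the diagonal term $\epsilon\Psi_j$, which is insensitive to the relative phase. We follow the action.

The divergence of the equation for $A_j$ is $\partial_z(f\partial_z\nabla_\perp\cdot A_j)=-2\nabla_\perp\cdot\im(\psi_j^*D_{j\perp}\psi_j)$. Together with Eq.~(\ref{eqpsi}) it gives
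\begin{equation}
\partial_z\big[f\big(\nabla_\perp\cdot\partial_zA_j-2\im\psi_j^*\partial_z\psi_j\big)\big]=2\epsilon z^{-2}\im(\psi_j^*\psi_k).\label{ward}
\end{equation}
Integrating over $z$, with $J_j=\partial_zA_j|_{z=0}$, yields Eq.~(\ref{joseph}).

Since $-\Lap\sqrt z\ge\sqrt z/(4z^2)$, every $w$ that vanishes at $z=0$ obeys Hardy's inequality
\begin{equation}
\|w/z\|^2\le4\av{f|\partial_zw|^2}.\label{hardy}
\end{equation}
We also use the square Abrikosov solution $\vartheta(x,y)$ in the field $A^0$, translated to fit the torus. It has $\av{|\vartheta|^2}=1$ and $\av{|D_\perp\vartheta|^2}=B$. Its modulus is bounded, and the distribution of the values of $|\vartheta|$ does not depend on $B$ or $L$.

\subsection{Free energy}

Eliminating $\phi$ in favor of $W$ is the standard reduction for Klein-Gordon-Maxwell systems \cite{KGM}. The functional $W$ is a supremum of affine functionals, so it is convex, with $\delta W/\delta\rho=-u^2$ and $W(0)=0$. Hence
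\begin{equation}
\widetilde W(\rho)=W(\rho)+\av{u_0^2\rho}
\end{equation}
is nonnegative, convex and nondecreasing.

Let $\phi_*$ be the potential of a density $\rho_*$, and put $Q=\int_0^z(\rho-\rho_*)\phi_*f^{-1}dz'$. In the definition of $W(\rho)$ write $\phi=\phi_*+\delta\phi$. Among the terms quadratic in $\delta\phi$, all nonnegative, keep only $\frac12(\partial_z\delta\phi)^2$. The linear term is $-2\av{Q\,\partial_z\delta\phi}$, and completing the square gives
\begin{equation}
W(\rho)\le W(\rho_*)-\av{u_*^2(\rho-\rho_*)}+2\|Q\|^2 .\label{Wup}
\end{equation}
For $\rho_*=0$ this implies $\widetilde W(\rho)\le2\mu^2\av{\rho^2}$.

We define the one-component functional $\G=\E+\frac\eta2\av{\rho^2}$ and its minimum $\G_*$. Then
\begin{equation}
\F=\G(\psi_1,A_1)+\G(\psi_2,A_2)+\Big\langle\frac{\epsilon}{z^2}|\psi_1-\psi_2|^2-\frac\eta2(\rho_1-\rho_2)^2\Big\rangle .\label{split}
\end{equation}

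Minimizers exist by the direct method. The test potential $\phi=\mu(1-z/z_1)_+$ with $z_1=\min(1,1/(4\mu))$ and Eq.~(\ref{hardy}) give $W\ge-\mathrm{const}-\frac14\av{|D\psi|^2}$. A minimizing sequence is therefore bounded in $H^1$ in the Coulomb gauge. The kinetic terms, the magnetic terms and $W$ are weakly lower semicontinuous. Fatou's lemma handles the couplings, since $\psi_j$ and $U$ converge almost everywhere along a subsequence. The minimizer of $\G$ is bounded by Kato's inequality, and then smooth by the usual elliptic bootstrap. As $\F$ is continuous in $H^1$, its minimum $\F_*$ is also the infimum over smooth fields.

The function $\F_*(\epsilon)$ is nondecreasing and at most $2\G_*$, which is the lowest free energy of a locked state. We define
\begin{equation}
\epsilon_c=\inf\{\epsilon\ge0:\F_*(\epsilon)=2\G_*\}.
\end{equation}
For $\epsilon<\epsilon_c$ no locked state is a ground state. For $\epsilon>\epsilon'>\epsilon_c$, evaluating a ground state at $\epsilon'$ gives $2\G_*-(\epsilon-\epsilon')M\ge2\G_*$. So $M=0$ and $\psi_1=\psi_2$. Both $(\psi_1,A_j)$ then minimize $\G$, which is strictly convex in $A$, so $A_1=A_2$. This proves the first statement of Theorem 1.

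\subsection{Pointwise bounds on the condensate}

To bound $\epsilon_c$ from above it is enough to fix arbitrary smooth $A_1,A_2$, minimize $\F$ over $\psi_1,\psi_2$, and show that the result is at least $2\G_*$. This partial minimizer solves Eqs.~(\ref{eqpsi}) and (\ref{equ}). Kato's inequality gives $\Lap(|\psi_1|+|\psi_2|)\ge-\mu^2(|\psi_1|+|\psi_2|)$. Hence $\psi_j$ is bounded, is $O(z)$ at the boundary, and is smooth for $z>0$. Moreover
\begin{equation}
\tfrac12\Lap(\rho_1+\rho_2)=\sum_j\big[|D_j\psi_j|^2+(z-u_j^2)\rho_j\big]+2\eta\rho_1\rho_2+\epsilon|\psi_1-\psi_2|^2/z^2 .\label{Lrho}
\end{equation}

Following the method of auxiliary functions \cite{Sperb}, we consider
\begin{equation}
R^2=\sum_j\big(\rho_j+\tfrac12u_j^2\big).
\end{equation}
The only negative term in Eq.~(\ref{Lrho}) is $-u_j^2\rho_j$. By Eq.~(\ref{equ}) it is cancelled exactly by a term of $\frac14\Lap u_j^2$. Therefore
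\begin{equation}
\tfrac12\Lap R^2\ge\sum_j\big(|D_j\psi_j|^2+\tfrac12|\nabla u_j|^2\big)+zR^2\ge|\nabla R|^2+zR^2,
\end{equation}
that is, $\Lap R\ge zR$ wherever $R>0$. On the boundary $R=\mu$.

The regular solution of $\Lap h=zh$ with $h(0)=1$ is
\begin{equation}
h(z)=\frac{\Gamma(2/3)^2}{\Gamma(1/3)}\,{}_2F_1\big(\tfrac13,\tfrac13;1;1-z^3\big).
\end{equation}
The maximum principle for $R/h$ gives $R\le\mu h$. The function $h$ decreases. The function $zh$ increases, because $(z^{-2}f(zh)')'=-2h/z^3<0$ and $f(1)=0$. Since $h(1)^2=C_0$, we obtain
\begin{equation}
\rho_1+\rho_2\le\mu^2,\qquad z^2(\rho_1+\rho_2)\le C_0\mu^2,\label{apriori}
\end{equation}
which is Eq.~(\ref{sup}). Now use
\begin{equation}
\tfrac12(\rho_1-\rho_2)^2\le(\rho_1+\rho_2)|\psi_1-\psi_2|^2 .\label{elem}
\end{equation}
The last term of Eq.~(\ref{split}) is then nonnegative for $\epsilon\ge C_0\mu^2\eta$. This is the first bound in Eq.~(\ref{upper}).

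Next let $\epsilon>\kappa$. At a positive maximum of $|\Psi_1|=z|\psi_1|$ we have $\Lap|\psi_1|\le(z+2/z^2)|\psi_1|$, because $\Lap(1/z)=(z+2/z^2)/z$. Combining this with Eq.~(\ref{eqpsi}) and Kato's inequality gives, at that point,
\begin{equation}
(\epsilon-\kappa)|\Psi_1|^2\le\epsilon|\Psi_1\Psi_2|-\eta|\Psi_1\Psi_2|^2\le\frac{\epsilon^2}{4\eta}.
\end{equation}
The same argument applies to $\Psi_2$, so everywhere
\begin{equation}
|\Psi_j|^2\le Y^2\equiv\frac{\epsilon^2}{4\eta(\epsilon-\kappa)} .\label{Y}
\end{equation}
At $\epsilon=2\kappa$ this gives $\eta z^2(\rho_1+\rho_2)\le\epsilon$. Equations (\ref{split}) and (\ref{elem}) then prove $\epsilon_c\le2\kappa$.

\subsection{Strong repulsion}

For the third upper bound put $\delta=12\sqrt{\kappa/\eta}$. We may assume $\delta\le1$, since otherwise the bound $2\kappa$ is stronger. Take $\epsilon=\kappa(1+\delta)$, so that $Y^2\le\kappa/(\eta\delta)=\delta/144$. With $\kappa(z)=2+z^2u_0^2\le\kappa$, Eq.~(\ref{conf}) gives
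\begin{align}
\F={}&\sum_j\Big[\Big\langle\frac{|D_j\Psi_j|^2}{z^2}+\frac{\epsilon-\kappa(z)}{z^4}|\Psi_j|^2+\frac{(b_j-B)^2+f|\partial_zA_j|^2}{2}\Big\rangle+\widetilde W(\rho_j)\Big]\nonumber\\
&+\Big\langle\frac{\eta|\Psi_1\Psi_2|^2-2\epsilon\re\Psi_1^*\Psi_2}{z^4}\Big\rangle .\label{Psiform}
\end{align}
Write $\Psi_{1,2}=\Psi\pm X$ and $A_{1,2}=\bar A\pm a$. We compare with the locked state $(\widetilde\Psi,\bar A)$, where $\widetilde\Psi$ is $\Psi$ with its modulus cut off at $\sqrt{\epsilon/\eta}$. The terms of Eq.~(\ref{Psiform}) are treated as follows.

(i) Let $p(s)=\eta s^2-2\epsilon s$, which decreases up to its minimum at $s=\epsilon/\eta$. Since $\re\Psi_1^*\Psi_2=|\Psi|^2-|X|^2$, the numerator in the last term is at least $p(|\Psi|^2-|X|^2)\ge p(|\widetilde\Psi|^2)$.

(ii) We have $|\Psi_1|^2+|\Psi_2|^2\ge2|\widetilde\Psi|^2+2|X|^2$. This controls the mass term, because $\epsilon-\kappa(z)\ge\delta\kappa$. It also controls the $\widetilde W$ terms, by convexity and monotonicity.

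(iii) The magnetic terms exceed those of the locked state by at least $\av{f|\partial_za|^2}\ge\frac14\|a/z\|^2$.

(iv) Put $\Pi_\pm=\frac12(D_1\Psi_1\pm D_2\Psi_2)$. Then $\sum_j|D_j\Psi_j|^2=2|\Pi_+|^2+2|\Pi_-|^2$, with $D_{\bar A}\Psi=\Pi_++iaX$ and $D_{\bar A}X=\Pi_-+ia\Psi$. Also $|D_{\bar A}\widetilde\Psi|\le|D_{\bar A}\Psi|$, and $a$ has no $z$ component.

Set $\tau=\|\Pi_-/z\|^2$, $\xi=\|X/z^2\|^2$, $\alpha=\|a/z\|^2$ and $Z=\|X\Pi_{+\perp}/z\|^2$. Adding the four estimates gives
\begin{equation}
\F-2\G_*\ge2\tau+2\delta\kappa\xi+\tfrac14\alpha-4\sqrt{\alpha Z}-2Y^2\alpha .\label{sym}
\end{equation}
To bound $Z$, multiply Eq.~(\ref{Lrho}) by $|X|^2$ and integrate by parts. The Cauchy-Schwarz inequality gives
\begin{equation}
\Big\langle|X|^2\sum_j|D_j\psi_j|^2\Big\rangle\le\big\langle(\rho_1+\rho_2)\big(4\big|\nabla|X|\big|^2+2u_0^2|X|^2\big)\big\rangle .
\end{equation}
We have $|\Pi_{+\perp}|^2/z^2\le\frac12\sum_j|D_j\psi_j|^2$, $\rho_1+\rho_2\le2Y^2/z^2$ and $|\nabla|X||\le|\Pi_-|+Y|a|$. Hence $Z\le Y^2(8\tau+8Y^2\alpha+2\kappa\xi)$. Using $4\sqrt{\alpha Z}\le\alpha/8+32Z$ in Eq.~(\ref{sym}), we find
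\begin{equation}
\F-2\G_*\ge(2-256Y^2)\tau+(2\delta-64Y^2)\kappa\xi+\big(\tfrac18-2Y^2-256Y^4\big)\alpha\ge0 .
\end{equation}
This completes the proof of Eq.~(\ref{upper}).

For the lower bound let $0\le\epsilon<\epsilon_\infty$. Choose a smooth $\chi$ for which the quotient in Eq.~(\ref{einf}) exceeds $\epsilon$. The state $\psi_1=t\chi\vartheta$, $\psi_2=0$, $A_j=A^0$ has
\begin{equation}
\F\le t^2\int_0^1\big[f\chi'^2+(z+B-u_0^2+\epsilon/z^2)\chi^2\big]dz+2\mu^2t^4\av{\chi^4|\vartheta|^4}.\label{trial}
\end{equation}
For small $t$ this is a negative number independent of $\eta$ and $L$. On the other hand, every locked state has $\F\ge\av{\eta\rho^2-2u_0^2\rho}\ge-\mu^4/\eta$. Therefore $\liminf_{\eta\to\infty}\epsilon_c\ge\epsilon_\infty$, uniformly in $L$. In particular there is $\eta_1\ge1$, depending only on $\mu$ and $\Omega$, such that $\epsilon_c\ge\epsilon_\infty/2$ for $\eta\ge\eta_1$.

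For $\chi=z$, Eq.~(\ref{einf}) gives $\epsilon_\infty\ge\big(\frac32-\frac12\ln3-\frac{\pi}{2\sqrt3}\big)\mu^2-1-\frac B3$. This is the estimate quoted in the main text.

\subsection{Weak repulsion}

Now let $\epsilon_\infty>0$ and $\eta\le\eta_1$. Below, $c$ and $C$ are positive constants that depend only on $\mu$ and $\Omega$. Let $(\psi,A)$ minimize $\G$. Let $\bar\rho(z)$ be the average of $\rho$ over $x,y$, and put $\delta\rho=\rho-\bar\rho$.

\emph{Energy bounds.} The locked pair $(\psi,\psi)$ solves Eq.~(\ref{eqpsi}), so $\rho\le\mu^2/2$ by Eq.~(\ref{apriori}). The trial function $t\chi\vartheta$ shows, as in Eq.~(\ref{trial}), that $\G_*\le-c$. Together with $W\ge-\mu^2\av\rho$ and Eq.~(\ref{hardy}), this gives
\begin{equation}
\av\rho\ge c,\qquad \av{|D\psi|^2+b^2+f|\partial_zA|^2+\rho/z^2+|\nabla_\perp\rho|^2}\le C .\label{ebound}
\end{equation}

\emph{Second derivatives.} Write $E=\partial_zA$, $\psi'=\partial_z\psi$ and $j_z=\im\psi^*\psi'$, and sum over $i,l\in\{x,y\}$. For a locked state, Eq.~(\ref{ward}) and $f(1)=0$ give $\nabla_\perp\cdot E=2j_z$. We integrate by parts using $[\partial_z,D_i]=-iE_i$. There are no boundary terms, since $D_\perp^2\psi=0$ at $z=0$ and $f=0$ at $z=1$. The result is
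\begin{align}
\re\av{(D_\perp^2\psi)^*\partial_z(f\psi')}
&=\big\langle f\big[|D_\perp\psi'|^2-2E_i\im(\psi^*D_i\psi')-j_z\nabla_\perp\cdot E\big]\big\rangle\nonumber\\
&\ge-\av{f\rho(|E|^2+2|\psi'|^2)}\ge-C .
\end{align}
The right side of Eq.~(\ref{eqpsi}) is bounded. Pairing that equation with $D_\perp^2\psi$ therefore gives $\|D_\perp^2\psi\|\le C$.

Let $\J=2\im[(D_x\psi)^*D_y\psi]$ and $N=\av{|D_\perp\psi|^4}^{1/2}$, so that $\|\J\|\le N$. Integration by parts in $x,y$, with $[D_x,D_y]=-ib$, gives
\begin{align}
\sum_{i,l}\|D_iD_l\psi\|^2&=\|D_\perp^2\psi\|^2+\av{b^2\rho}+\av{b\J}\le C(1+N),\\
N^2&=-\re\av{\psi^*D_i(|D_\perp\psi|^2D_i\psi)}\le CN\Big(\sum_{i,l}\|D_iD_l\psi\|^2\Big)^{1/2}.
\end{align}
Hence $N^2\le C(1+N)$, and $\|\J\|\le C$.

\emph{The density cannot be flat.} The current $j=\im(\psi^*D_\perp\psi)$ obeys $\nabla_\perp\times j=\J-\rho b$ and $\nabla_\perp\rho\times j=\rho\J$. Therefore
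\begin{equation}
\nabla_\perp\times[(\rho-2\bar\rho)j]=2\,\delta\rho\,\J-(\delta\rho^2-\bar\rho^2)\,b .
\end{equation}
On each slice of constant $z$ the left side averages to zero, and $b$ averages to $B$. Thus
\begin{equation}
B\av{\bar\rho^2}=\av{\delta\rho^2b}-2\av{\delta\rho\,\J}\le C\|\delta\rho\| .
\end{equation}
Since $\av{\bar\rho^2}\ge\av\rho^2$, we conclude that $\|\delta\rho\|\ge c$.

\emph{Sliding the arrays.} A magnetic translation by $d\in(L/n^2)\mathbb Z^2$ preserves the boundary conditions, because $BLd\in2\pi\mathbb Z^2$. It also preserves $\G$. Take $(\psi,A)$ as the first component. As the second, take its translate by $d$, with the scalar multiplied by a constant phase.

Averaging over this phase replaces $M$ by $2\av{\rho/z^2}$. Averaging $\av{\rho(x)\rho(x+d)}$ over $d$ keeps only the Fourier modes of $\rho$ with wave vector in $BL\,\mathbb Z^2$. That average is thus at most $\av{\bar\rho^2}+\|\nabla_\perp\rho\|^2/(BL)^2$. Equation (\ref{split}) now gives
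\begin{equation}
\F_*\le2\G_*+2\epsilon\av{\rho/z^2}-\eta\Big(\|\delta\rho\|^2-\frac{\|\nabla_\perp\rho\|^2}{(BL)^2}\Big)\le2\G_*+C\epsilon-c\eta\label{slide}
\end{equation}
for $L\ge L_0$. Hence $\epsilon_c\ge(c/C)\eta$ for $\eta\le\eta_1$. With the preceding subsection, this proves Eq.~(\ref{lower}) and completes Theorem 1.

If $C\epsilon\le c\eta/2$, Eqs.~(\ref{split}) and (\ref{slide}) give $\av{(\rho_1-\rho_2)^2}\ge c$ in every ground state. A minimizer of $\E$ also has $\rho\le\mu^2/2$. Using it for both components gives $\F_*\le2\min\E+\eta\mu^4/4$. Each component of a ground state therefore has $\E\le\min\E+\eta\mu^4/4$. These are the two properties stated after Theorem 1.

\subsection{Low temperature}

The solution $v$ of Eq.~(\ref{ode}) is the unique minimizer of the strictly convex functional $\int_0^1[v'^2+v^4/(\lambda f^2)]\,dz$. Call the minimum $I$. The function $v$ is nonnegative and convex, so $v\le1-z$. Put $\hat u=v/\sqrt f$.

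\emph{Lower bound on the free energy.} Insert $\phi=\mu v$ as a test potential in both $W(\rho_j)$, and drop the other terms of $\E$, which are nonnegative. With $s=\re\psi_1^*\psi_2$ we have
\begin{equation}
\rho_1+\rho_2=|\psi_1-\psi_2|^2+2s,\qquad \lambda\rho_1\rho_2-2\hat u^2s\ge\lambda s^2-2\hat u^2s\ge-\hat u^4/\lambda .
\end{equation}
Every configuration therefore satisfies
\begin{equation}
\F/\mu^2\ge1-I+\big(\hat\epsilon-K(\lambda)\big)M .\label{TFlow}
\end{equation}

\emph{Trial states.} Let $r_1(z),r_2(z)$ be continuous, nonnegative, and equal near $z=0$. We claim that, in the limit of Theorem 2,
\begin{equation}
\limsup\frac{\F_*}{\mu^2}\le\sum_j\frac{W(r_j^2)}{\mu^2}+\int_0^1\Big[\lambda r_1^2r_2^2+\hat\epsilon\,\frac{(r_1-r_2)^2}{z^2}\Big]dz .\label{TFup}
\end{equation}
The right side does not depend on $\mu$. To prove the claim, take $A_j=A^0$ and $\psi_j=\tilde r_j(z)\,\vartheta/\max(|\vartheta|,\delta)$. Here $\tilde r_j$ are smooth, uniformly bounded approximations of $r_j$ that vanish at $z=0$ and agree near it. For fixed $\delta$ and $\tilde r_j$, the gradient terms and $\av{z\rho_j}$ are $O(1+B)=o(\mu^2)$. Now let $\delta\to0$ and $\tilde r_j\to r_j$, using $|W(\rho)-W(\rho')|\le\mu^2\av{|\rho-\rho'|}$. None of these estimates depends on $L$.

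For $r_1^2=r_2^2=\rho_*\equiv\hat u^2/\lambda$, Gauss's law is solved by $\phi=\mu v$, and the right side of Eq.~(\ref{TFup}) equals $1-I$. If $\hat\epsilon>K$, Eq.~(\ref{TFlow}) then forces $M\to0$.

If $\hat\epsilon<K$, choose a closed interval inside $(0,1)$ on which $z^2\hat u^2\ge\epsilon'$ for some $\epsilon'>\hat\epsilon$. Take the layered profile
\begin{equation}
r_{1,2}^2=\rho_*(1\pm t\sigma),\qquad\sigma=\sigma_0(z)\sin mz,
\end{equation}
where $\sigma_0\not\equiv0$ is smooth, supported in this interval, and $|\sigma_0|\le1$. In Eq.~(\ref{Wup}) the linear terms of the two components cancel, and $Q=O(\mu/m)$. Also $(\sqrt{1+y}-\sqrt{1-y})^2\le y^2(1+y^2)$ for $|y|\le1$. The right side of Eq.~(\ref{TFup}) is therefore at most
\begin{equation}
1-I-t^2\big[\epsilon'-\hat\epsilon(1+t^2)\big]\int_0^1\frac{\rho_*\sigma^2}{z^2}\,dz+O(m^{-2}).
\end{equation}
Choosing $t$ small and then $m$ large makes this equal to $1-I-\gamma$ with $\gamma>0$. Equation (\ref{TFlow}) now gives $\liminf M\ge\gamma/(K-\hat\epsilon)>0$. In particular the ground states are not locked, so $\epsilon_c\ge\epsilon$ for large $\mu$.

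\emph{Limits of $K$.} From $v\le1-z$ we get $K\le\kappa_0$ and $0\le v''\le2/\lambda$. The latter gives $0\le1-z-v\le z(1-z)/\lambda$, so $K\to\kappa_0$ as $\lambda\to\infty$.

The function $\hat u$ obeys Eq.~(\ref{equ}) with $\rho=\hat u^2/\lambda$. At the maximum of $z\hat u$ we have $\Lap\hat u\le(z+2/z^2)\hat u$, and hence $z^2\hat u^2\le\lambda$. Thus $K\le\lambda$.

Finally, as $\lambda\to0$, the functions $V(s)=v(\sqrt\lambda\,s)$ satisfy $0\le V\le\min(1,1/s)$ and have locally bounded second derivatives. Every limit solves $V''=2V^3$ with $V(0)=1$ and $V(\infty)=0$, and so equals $1/(1+s)$. It follows that $\liminf K/\lambda\ge s^2/(1+s)^2$ for every $s$. Therefore $K/\lambda\to1$, which completes the proof of Theorem 2.

\end{document}
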